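# A short elementary proof of the isotopy theorem for quadratic quasigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allsop determined the autotopism groups of quadratic quasigroups and gave a criterion for two of them to be isotopic. His proof relies on the classification of finite simple groups, Weil's bound and computer calculations. We give a short, self-contained proof based on Sylow's theorems and one matrix identity. We also show that the criterion needs a correction in order 9, and we prove the corrected statement for all orders.

## 1. Introduction

Let $F$ be the field of odd order $q=p^d$, and let $\chi$ be its quadratic character, with $\chi(0)=0$. Suppose that $a,b\in F$ satisfy
$$\chi(a)=\chi(b)\ne0,\qquad \chi(a-1)=\chi(b-1)\neq 0. \tag{1}$$
The *quadratic quasigroup* $Q_{a,b}$ is the set $F$ with the operation
$$x*y=x+\varphi(y-x),\qquad \varphi(x)=\begin{cases}ax&\text{if }\chi(x)=1,\\ bx&\text{otherwise.}\end{cases}$$
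Call it *affine* if $a=b$ and *non-affine* otherwise. In the non-affine case, (1) forces $q>3$. Throughout, $Q=Q_{a,b}$ and $Q'=Q_{a',b'}$ are quadratic quasigroups on $F$, and $*'$ and $\varphi'$ refer to $Q'$.

The *cells* of $Q$ are the $q^2$ triples $(x,y,x*y)$. By (1), both $\varphi$ and $\varphi-\mathrm{id}$ are permutations, so any values of two coordinates determine a unique cell.

An *isotopism* $Q\to Q'$ is a triple $(\alpha,\beta,\gamma)\in\operatorname{Sym}(F)^3$ that maps cells to cells, that is,
$$\gamma(x*y)=\alpha(x)*'\beta(y)\qquad(x,y\in F).$$
It is an *isomorphism* if $\alpha=\beta=\gamma$. When $Q=Q'$ we speak of *autotopisms* and *automorphisms*. The autotopisms form the group $\operatorname{Atp}(Q)$. Write $\tau_u(x)=x+u$ and $m_c(x)=cx$, and identify $\mathrm{GL}_d(p)$ with the group of additive permutations of $F$.

**Theorem.**

**(A)** *If $a\ne b$, then every autotopism of $Q_{a,b}$ is an automorphism.*

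**(B)** *The autotopisms of $Q_{a,a}$ are exactly the triples*
$$\big(m_{1-a}^{-1}\,\sigma\tau_u\,m_{1-a},\ \ m_a^{-1}\,\sigma\tau_v\,m_a,\ \ \sigma\tau_{u+v}\big),\qquad u,v\in F,\ \ \sigma\in \mathrm{GL}_d(p).$$
*They form a group isomorphic to $F^2\rtimes \mathrm{GL}_d(p)$, with product*
$$(u,v,\sigma)(w,z,\rho)=(\rho^{-1}u+w,\ \rho^{-1}v+z,\ \sigma\rho).$$

**(C)** *The quasigroups $Q_{a,b}$ and $Q_{a',b'}$ are isotopic if and only if one of the following holds:*

- (i) *$\{a',b'\}=\{\theta(a),\theta(b)\}$ for some $\theta\in\operatorname{Aut}(F)$;*
- (ii) *$a=b$ and $a'=b'$;*
- (iii) *$q=9$, $a\neq b$ and $a'\ne b'$.*

*In cases (i) and (iii) they are isomorphic.*

### Previous work

Drápal and Wanless [5] determined the automorphism groups of quadratic quasigroups and gave (i) as the criterion for isomorphism. Apart from case (iii), the theorem above is due to Allsop [1, Theorems 1.3 and 1.4]. His proof is the only one I know. It uses:

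- Li's classification of primitive groups with an abelian regular subgroup [7], which rests on the classification of finite simple groups;
- an analysis of element orders in projective semilinear groups;
- Weil's bound, and a count of the $2\times2$ subsquares of the operation table;
- computer checks for $q\le 23$ and for $\mathrm{P\Gamma L}_3(8)$;
- a theorem of Carlitz [4], and the isomorphism criterion of [5].

### What is new

The proof below assumes only basic facts about finite fields and matrices, Sylow's theorems, and the fact that a proper subgroup of a finite $p$-group is properly contained in its normaliser. It assumes no result from [1] or [5]. The one special case of Carlitz's theorem that we need is proved in a few lines. The subsquare count of [1] is not needed, and we do not reprove it.

The main idea is to let $\operatorname{Atp}(Q)$ act on cells rather than on rows. A matrix identity reduces (A) to showing that this action is intransitive (§2). In the non-affine case a Sylow $p$-subgroup preserves the diagonal cells, which gives intransitivity (§§3–4). Sylow conjugacy then gives (C). Order 9 is treated directly (§5).

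Case (iii) is a correction. It is missing from [1, Theorem 1.3] and [5, Theorem 1.1], and both statements fail for $q=9$. An explicit counterexample is given in §5. Statements and theorem numbers from these papers refer to their arXiv versions.

## 2. Intransitivity on cells is enough

**Proposition 1.** *Let $q>3$. If $\operatorname{Atp}(Q)$ is not transitive on cells, then every autotopism of $Q$ is an automorphism.*

*Proof.* For $e\in\{0,1,-1\}$, let $C_e$ be the set of cells $(x,y,z)$ with $\chi(y-x)=e$. The maps $x\mapsto sx+t$ with $\chi(s)=1$ are automorphisms of $Q$, and they act transitively on each $C_e$. Since $\operatorname{Atp}(Q)$ has at least two orbits, one of the three sets is itself an orbit. If this is $C_0=\{(x,x,x):x\in F\}$, we are done.

So suppose that $C_e$ is an orbit, where $e=\pm1$. Let $f$ be the function on cells equal to $-1$ on $C_e$ and to $1$ elsewhere. Define real matrices indexed by $F$ by $M(x,y)=\chi(y-x)$ and
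$$A_k=I+e_kM,\qquad (e_1,e_2,e_3)=-e\cdot\big(1,\ \chi(a-1),\ \chi(-a)\big).$$
By (1), every cell $(x,y,z)$ satisfies
$$\chi(z-y)=\chi(a-1)\chi(y-x),\qquad \chi(x-z)=\chi(-a)\chi(y-x).$$
Therefore
$$f(x,y,z)=A_1(x,y)=A_2(y,z)=A_3(z,x).$$

Let $(\alpha,\beta,\gamma)$ be an autotopism. It preserves $f$, and any two coordinates extend to a cell. So for all $x,y,z\in F$,
$$A_1(\alpha x,\beta y)=A_1(x,y),\quad A_2(\beta y,\gamma z)=A_2(y,z),\quad A_3(\gamma z,\alpha x)=A_3(z,x). \tag{2}$$
Hence $\alpha$ preserves the product $B=A_1A_2A_3$, in the sense that $B(\alpha x,\alpha y)=B(x,y)$ for all $x,y$.

Let $J$ be the all-ones matrix. We have the classical Jacobsthal–Paley identities
$$MJ=0,\qquad M^2=\chi(-1)(qI-J),\qquad M^3=\chi(-1)\,qM.$$
To check the off-diagonal entries of $M^2$, note that for $x\neq z$ the ratio $(y-x)/(y-z)$, with $y\ne z$, takes each value other than $1$ exactly once. Expanding $B$ now gives integers $r,s$ with
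$$B=rI+sJ+\big(e_1+e_2+e_3+e_1e_2e_3\,\chi(-1)\,q\big)M.$$
The coefficient of $M$ is nonzero because $q>3$. So $\alpha$ preserves $M$, and hence $A_1$. Together with (2), this gives
$$A_1(\alpha x,\alpha y)=A_1(x,y)=A_1(\alpha x,\beta y)\qquad(x,y\in F).$$
Thus columns $\alpha y$ and $\beta y$ of $A_1$ are equal. But $A_1$ is invertible, since the identity $M^3=\pm qM$ shows that neither $1$ nor $-1$ is an eigenvalue of $M$. Therefore $\alpha=\beta$. Finally, $\gamma x=\gamma(x*x)=\alpha x*\alpha x=\alpha x$. ∎

## 3. Isotopisms that normalise the translations

The first lemma is essentially the additive case of Carlitz's theorem [4]. The proof is a degree argument, in the spirit of the known polynomial proofs of that theorem (see [4, 6]).

**Lemma 2.** *Let $\sigma\in\mathrm{GL}_d(p)$ and $\varepsilon=\pm1$ satisfy $\chi(\sigma x)=\varepsilon\chi(x)$ for all $x$. Then $\sigma(x)=\lambda\theta(x)$ for some $\lambda\in F^\times$ and $\theta\in\operatorname{Aut}(F)$.*

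*Proof.* The case $d=1$ is trivial, so let $d\ge2$. Consider the functions $x_i=x^{p^i}$ on $F$, with indices modulo $d$. The monomials in the $x_i$ with all exponents less than $p$ are $1,x,\dots,x^{q-1}$, so they form a basis of the space of functions $F\to F$. Any other monomial reduces, by the rule $x_i^p=x_{i+1}$, to a basis monomial of *strictly smaller* total degree in the $x_i$.

The additive maps are exactly the linear forms in the $x_i$, since there are $q^d$ of each. In particular, each $y_i=\sigma(x)^{p^i}$ is a linear form. Write $y_0=\sum c_ix_i$ and $h=(p-1)/2$. By Euler's criterion, the hypothesis reads
$$\varepsilon\,(x_0\cdots x_{d-1})^h=(y_0\cdots y_{d-1})^h.$$
Multiplying by $y_0^{h+1}$ and using $y_0^{2h+1}=y_1$ gives
$$\varepsilon\,y_0^{h+1}(x_0\cdots x_{d-1})^h=y_1\,(y_1\cdots y_{d-1})^h.$$
The left side is homogeneous of degree $n=(d+1)h+1$, and the right side has smaller degree. Hence each basis monomial of degree $n$ has coefficient zero in the expansion of the left side.

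For $i\neq j$, the monomial $x_i^hx_j(x_0\cdots x_{d-1})^h$ is such a basis monomial, and its coefficient is $\varepsilon(h+1)c_i^hc_j$. Since $0<h+1<p$, we get $c_ic_j=0$. So only one $c_i$ is nonzero. ∎

Let $T=\{(\tau_t,\tau_t,\tau_t):t\in F\}$. This is an elementary abelian group of order $q$, contained in the autotopism group of every quadratic quasigroup on $F$.

**Lemma 3.** *Let $Q$ and $Q'$ be non-affine, with $q\ne9$. Let $g:Q\to Q'$ be an isotopism with $gTg^{-1}=T$. Then $g$ is an isomorphism of the form $x\mapsto\lambda\theta(x)+u$, where $\theta\in\operatorname{Aut}(F)$ and $\{a',b'\}=\{\theta(a),\theta(b)\}$.*

*Proof.* Write $g=(\alpha,\beta,\gamma)$. Composing with an element of $T$, we may assume that $\alpha(0)=0$. Conjugation by $g$ induces an automorphism $\sigma$ of $T\cong(F,+)$. Thus $\alpha(x+t)=\alpha(x)+\sigma(t)$, and likewise for $\beta$ and $\gamma$ with the same $\sigma$. So $g=(\sigma,\tau_v\sigma,\tau_w\sigma)$ for some $v,w\in F$. Applying $g$ to the cells $(0,x,\varphi(x))$ gives
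$$\sigma(\varphi(x))+w=\varphi'(\sigma x+v)\qquad(x\in F). \tag{3}$$

Fix $c\in\{a,b\}$. For $k\in\{a',b'\}$, the set
$$W_k=\{x:\ \sigma(cx)+w=k(\sigma x+v)\}$$
is either empty or a coset of the additive subgroup $K_k=\{x:\sigma(cx)=k\,\sigma x\}$. Since $a'\ne b'$, we have $K_{a'}\cap K_{b'}=\{0\}$. By (3), the union $W_{a'}\cup W_{b'}$ contains the $(q+1)/2$ elements $x$ with $\varphi(x)=cx$.

We claim that one of the two sets $W_k$ is all of $F$. Otherwise each has size $0$ or $q/p^j$ with $j\ge1$, and the two sizes add up to more than $q/2$. As $\frac15+\frac15<\frac12$ and $\frac13+\frac19<\frac12$, this forces $p=3$ and both sizes to be $q/3$. Then $(q/3)^2=|K_{a'}+K_{b'}|\le q$, so $q\in\{3,9\}$. Both values are excluded, which proves the claim.

So for each $c\in\{a,b\}$ there is $c^*\in\{a',b'\}$ such that
$$w=c^*v\qquad\text{and}\qquad\sigma(cx)=c^*\,\sigma x\quad(x\in F). \tag{4}$$
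Since $\sigma(a)\neq\sigma(b)$, we have $a^*\ne b^*$. Hence $\{a^*,b^*\}=\{a',b'\}$ and $v=w=0$. Thus $g=(\sigma,\sigma,\sigma)$.

By (3) and (4), $\varphi'(\sigma x)$ equals $a^*\sigma x$ when $\chi(x)=1$, and $b^*\sigma x$ when $\chi(x)=-1$. So $\chi(\sigma x)=\varepsilon\chi(x)$ for all $x$, where $\varepsilon=1$ if $a^*=a'$ and $\varepsilon=-1$ otherwise. Lemma 2 gives $\sigma(x)=\lambda\theta(x)$, and then (4) gives $c^*=\theta(c)$. ∎

## 4. A Sylow subgroup

**Proposition 4.** *Let $Q$ be non-affine, with $q\ne9$, and let $P$ be a Sylow $p$-subgroup of $\operatorname{Atp}(Q)$ containing $T$. Then $T$ is the only elementary abelian subgroup of order $q$ in $P$, and $\operatorname{Atp}(Q)$ is not transitive on cells.*

*Proof.* Let $N$ be the normaliser of $T$ in $P$. By Lemma 3, its elements are automorphisms of the form $x\mapsto\lambda\theta(x)+u$. Sending such an element to $\theta$ is a homomorphism $N\to\operatorname{Aut}(F)$. Its kernel is $T$, because $N$ is a $p$-group and $p\nmid|F^\times|$. So $N/T$ is cyclic.

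Suppose that $E\le N$ is elementary abelian of order $q$ and that $E\ne T$. Then $E/(E\cap T)$ is nontrivial and cyclic, so it has order $p$. Take an element $x\mapsto\lambda\theta(x)+u$ of $E\setminus T$. Here $\theta$ has order $p$, so $p\mid d$.

This element commutes with the $p^{d-1}$ translations in $E\cap T$, so the equation $\lambda\theta(t)=t$ has at least $p^{d-1}$ solutions. The ratio of two nonzero solutions lies in the fixed field of $\theta$, so there are at most $p^{d/p}$ solutions. Hence $d-1\le d/p$, which is impossible for $d\ge p\ge3$.

Thus $T$ is the only elementary abelian subgroup of order $q$ in $N$. Any element of $P$ that normalises $N$ therefore normalises $T$, and so lies in $N$. Since $P$ is a $p$-group, it follows that $N=P$. This proves the first assertion.

It also shows that $P$ consists of automorphisms, so the $P$-orbit of the cell $(0,0,0)$ has size $q$. The stabiliser of this cell in $\operatorname{Atp}(Q)$ therefore has order divisible by $|P|/q$. As $P$ is a Sylow subgroup, the index of that stabiliser cannot be $q^2$. ∎

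## 5. Order 9

**Proposition 5.** *All non-affine quadratic quasigroups of order $9$ are isomorphic, and their autotopism groups are not transitive on cells.*

*Proof.* Write $F=\mathbb F_3(i)$ with $i^2=-1$. The nonzero squares are $\pm1,\pm i$. For $a=-1,\ \pm i,\ 1\pm i,\ -1\pm i$, the pair $(\chi(a),\chi(a-1))$ is respectively
$$(1,1),\quad(1,-1),\quad(-1,1),\quad(-1,-1).$$
So by (1), a non-affine $Q$ has $a=k+j$ and $b=k-j$, with $k\in\mathbb F_3$ and $j=\pm i$. Thus $\varphi(x)=kx+j\chi(x)x$.

For $x=u+j$ with $u=0,1,-1$, we have $j\chi(x)x=-ux-1$, the common values being $-1$, $1-j$ and $1+j$. Putting $u=k+t$, we obtain
$$\varphi(a+t)=-t(a+t)-1\qquad(t\in\mathbb F_3).$$
Together with $\varphi(1)=a$ and $\varphi(-x)=-\varphi(x)$, this describes $\varphi$ completely in the $\mathbb F_3$-basis $(1,a)$, and the description is the same for every $a$. So the additive map $\sigma$ with $\sigma(1)=1$ and $\sigma(a)=a'$ satisfies $\sigma\varphi=\varphi'\sigma$. It is therefore an isomorphism $Q\to Q'$.

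For the second assertion we may now take $Q=Q_{i,-i}$. Given $x\ne0$, put $c=i\chi(x)$ and $y=(1+c)x$. Since $c^2=-1$, $\chi(c)=1$ and $\chi(1+c)=-1$, we have
$$x*y=0=0*0,\qquad x*0=(1-c)x=0*y.$$
So for each other row of the operation table, the cell $(0,0,0)$ lies in a $2\times2$ Latin subsquare meeting that row. If $\operatorname{Atp}(Q)$ were transitive on cells, every cell would have this property. Distinct $2\times2$ subsquares in the same two rows have no column in common. The subsquares in two fixed rows would then partition the nine columns into pairs, which is impossible. ∎

**The counterexample.** The map $\sigma(s+ti)=s+t(1+i)$, for $s,t\in\mathbb F_3$, is an isomorphism $Q_{i,-i}\to Q_{1+i,1-i}$. Since $\sigma$, $\varphi$ and $\varphi'$ are odd functions, the following table is a complete independent check.

| $x$ | $1$ | $i$ | $1+i$ | $1-i$ |
|---|---|---|---|---|
| $\varphi(x)$ | $i$ | $-1$ | $1-i$ | $-1-i$ |
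| $\sigma(x)$ | $1$ | $1+i$ | $-1+i$ | $-i$ |
| $\sigma\varphi(x)=\varphi'\sigma(x)$ | $1+i$ | $-1$ | $-i$ | $1-i$ |

Both automorphisms of $\mathbb F_9$ preserve $\{i,-i\}$, so neither (i) nor (ii) holds for this pair. Thus case (iii) cannot be omitted. The exception reflects the well-known extra automorphisms of the nearfield of order 9, from which these quasigroups arise [5, Proposition 1.4].

## 6. Proof of the Theorem

**(A)** By Propositions 4 and 5, the autotopism group of a non-affine $Q$ is not transitive on cells. Apply Proposition 1.

**(B)** This is the standard argument for isotopes of groups. Since $x*y=(1-a)x+ay$, the triple $(m_{1-a},m_a,\mathrm{id})$ is an isotopism from $Q_{a,a}$ to $(F,+)$. If $\gamma(x+y)=\alpha(x)+\beta(y)$ for all $x,y$, then
$$\sigma(x):=\gamma(x)-\gamma(0)=\alpha(x)-\alpha(0)=\beta(x)-\beta(0)$$
is additive. Hence every autotopism of $(F,+)$ has the form $(\sigma\tau_u,\sigma\tau_v,\sigma\tau_{u+v})$ for unique $u,v,\sigma$. Conversely, every such triple is an autotopism. Conjugating back to $Q_{a,a}$ gives the stated list. The product rule follows from $\sigma\tau_u\,\rho\tau_w=\sigma\rho\,\tau_{\rho^{-1}u+w}$.

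**(C)** A field automorphism $\theta$ is an isomorphism $Q_{a,b}\to Q_{\theta(a),\theta(b)}$, and multiplication by a nonsquare is an isomorphism $Q_{a,b}\to Q_{b,a}$. So (i) implies isomorphism. So does (iii), by Proposition 5. In case (ii), both quasigroups are isotopic to $(F,+)$.

Conversely, let $g:Q\to Q'$ be an isotopism. The autotopism group is transitive on cells in the affine case, by (B), and intransitive in the non-affine case. This property is invariant under isotopy. So either (ii) holds, or both quasigroups are non-affine. In the latter case $q=9$ gives (iii), so assume that $q\neq9$.

The group $g^{-1}Tg\le\operatorname{Atp}(Q)$ is elementary abelian of order $q$. Let $P$ be as in Proposition 4. By Sylow's theorems, there is $h\in\operatorname{Atp}(Q)$ with $h^{-1}g^{-1}Tgh\le P$. By Proposition 4, this subgroup is $T$. Thus $gh:Q\to Q'$ is an isotopism that normalises $T$, and Lemma 3 gives (i). ∎

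## Sources of ideas

Using Sylow conjugacy to make an isomorphism normalise a regular subgroup is a standard device for Cayley objects; see Babai [2]. The product of three matrices in Proposition 1 was suggested by Cameron's linked symmetric designs [3]. For $Q=Q'$ and $q>23$, the equality of the three components in Lemma 3 also follows from [1, Lemma 3.1], which is proved there by a different method.
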